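# Weyl fermions as the minimal vacuum of a topological class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonzero momentum-space charge forces a fermionic spectrum to have a zero. We show that it also forces a definite number of low-energy states. For any band Hamiltonian with charge $N_3$ and bounded velocity operator, every convex low-energy weight of $H^2$ has at least the value that it takes for $|N_3|$ Weyl fermions with the same limiting speed. The constant is sharp and does not depend on the number of bands. No linearity, symmetry or isolation of the zeroes is assumed. In particular, the entropy density of free quasiparticles is at least $7\pi^2|N_3|T^3/90c^3$, up to an exponentially small correction. The excess over the bound controls the violation of the Pauli algebra by the velocity operators, and the bound is reached only by Weyl fermions with a common vierbein. The inequality holds in every codimension, so it also covers Fermi surfaces and chirally symmetric Fermi lines.

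## I. Introduction

Superfluid $^3$He-A and the electroweak vacuum both have topologically stable Fermi points. Volovik [1] argued that the charge $N_3$ of such a point governs the infrared physics. Near a nondegenerate point the Hamiltonian takes the Weyl form, and Lorentz invariance emerges. A degenerate point gives a non-Abelian gauge field, provided that all its fermions share one vierbein. The role of unequal vierbeins was left open.

The classification was later extended to all codimensions by K-theory [2]. It also became clear that the charge does not fix the spectrum. There are nodes with nonlinear dispersion [3], multifold nodes with several velocities [4], and overtilted nodes with Fermi pockets [5]. What, then, does $N_3$ imply quantitatively, and what distinguishes the relativistic member of its class?

Here we answer both questions. The charge gives a sharp lower bound on the low-energy spectrum (Theorem 1). A system close to the bound has nearly relativistic velocity operators (Theorem 2). A system at the bound consists of Weyl fermions with a single metric (Theorem 3).

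The closest quantitative results known to us are the following. In insulators the Chern number bounds the gap and the structure factor [6,7]. Berry curvature bounds the quantum metric, including at a two-band Weyl node [8]. Vafa and Witten [9] used index theory to bound Dirac eigenvalues uniformly in the gauge field, without the optimal constant. The paramagnetic conjecture, false in its general form, compares spinor partition functions with and without a gauge field [10]. Refs. [9,10] take the Dirac or Pauli matrices as given, whereas here their algebra is a conclusion. For $H=\vec\sigma\cdot{\bf f}({\bf p})$ our bound follows at once from the degree of the map ${\bf f}$. With more bands that argument fails, because states of high energy take part in carrying the charge.

## II. Charge and spectrum.

### A. Systems considered.

Let $r$ be the codimension of the manifold of zeroes: $r=1,2,3$ for a Fermi surface, line and point. Let $\Omega\subset\mathbb R^r$ be a region of momentum space diffeomorphic to a closed ball. Let $H({\bf p})$ be a Hermitian $n\times n$ matrix, Lipschitz in ${\bf p}\in\Omega$. For even $r$ we assume chiral symmetry, $\Gamma H=-H\Gamma$, with a constant Hermitian matrix $\Gamma$, $\Gamma^2=1$. For odd $r$ no symmetry is assumed and we put $\Gamma=1$. We use $\hbar=k_B=1$.

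There are two hypotheses.

**(A)** The velocities are bounded in operator norm: $\|\partial H/\partial p_i\|\le c_i$ almost everywhere.

**(B)** On $\partial\Omega$ all eigenvalues of $H$ satisfy $|\lambda|\ge\Delta>0$.

Inside $\Omega$ the zeroes are arbitrary.

### B. Topological invariant.

The elementary cone is $\vec\gamma\cdot{\bf p}$, where $\gamma_1,\dots,\gamma_r$ are irreducible Hermitian Clifford matrices of size $n_r=2^{\lfloor r/2\rfloor}$. For even $r$ its $\Gamma$ is the chirality matrix. Define the phase $\eta$ by $\eta\,\Gamma\gamma_1\cdots\gamma_r=1$. For $r=3$ we take $\gamma_i=\sigma_i$, so $\eta=-i$. The mirror cone has $\gamma_1\to-\gamma_1$.

We use Bott periodicity in the following form [2,11]. After constant invertible blocks are added, $H|_{\partial\Omega}$ can be deformed, through invertible matrices with the same symmetry, to a constant block plus $|N_r|$ cones centred inside $\Omega$. The cones are elementary if $N_r>0$ and mirror if $N_r<0$. This defines the integer $N_r$. For $r=3$ it is the Chern number on $\partial\Omega$, that is, the invariant $N_3$ of Ref. [1].

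### C. Bound on the spectrum.

Write $x_+=\max(x,0)$ and define

$$R(E)=\int_\Omega\frac{d^rp}{(2\pi)^r}\,{\rm tr}\,(E^2-H^2)_+,\qquad R_0(E)=\frac{n_r}{c_1\cdots c_r}\int_{\mathbb R^r}\frac{d^rp}{(2\pi)^r}\,(E^2-p^2)_+ .\tag{1}$$

Thus $R_0$ is the value for one cone with speeds $c_i$. For $r=3$ it equals $2E^5/(15\pi^2c_1c_2c_3)$.

**Theorem 1.** *Under (A) and (B),*

$$R(E)\ge|N_r|\,R_0(E)\qquad\text{for all }0<E\le\Delta .\tag{2}$$

*More generally, let $w$ be continuous and convex on $[0,\infty)$, with $w(x)=0$ for $x\ge\Delta^2$. Then*

$$\int_\Omega d^rp\;{\rm tr}\,w(H^2)\ \ge\ \frac{|N_r|\,n_r}{c_1\cdots c_r}\int_{\mathbb R^r}d^rp\;w(p^2).\tag{3}$$

A direct sum of $|N_r|$ identical cones gives equality, so the constant is sharp. Eq. (3) follows from Eq. (2), because

$$w(x)=\int(y-x)_+\,w''(dy)\tag{4}$$

with a positive measure $w''$. In all proofs we rescale the momenta so that $c_i=1$.

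## III. Derivation of the bound.

We write $N_r$ as the integral of a density that vanishes where $H$ has no low-energy states. We then bound this density pointwise.

For the weight $e^{-tx}$ the density is Quillen's Chern character, and the bound is the Hölder estimate known for the JLO cocycle [12]. Hölder's inequality in that form does not reach weights of compact support, for which we need Lemma 2. The closest matrix result we know is Heinävaara's work on higher derivatives of ${\rm tr}\,f(a+tA)$ along one Hermitian direction [13].

### A. Charge as a sum rule.

Work in an orthonormal eigenbasis $\psi_l$ of $H^2$, with eigenvalues $x_l$. Let $K_w(x_1,\dots,x_r)$ be the mean of $w(\sum_i s_ix_i)$ over the simplex $s_i\ge0$, $\sum_i s_i=1$. The Hermite–Genocchi formula expresses it as a divided difference:

$$K_w=(r-1)!\,F[x_1,\dots,x_r],\qquad F^{(r-1)}=w .\tag{5}$$

Define

$$T_w(A_1,\dots,A_r)=\sum_{l_1,\dots,l_r}K_w(x_{l_1},\dots,x_{l_r})\,(A_1)_{l_1l_2}(A_2)_{l_2l_3}\cdots(A_r)_{l_rl_1},\tag{6}$$

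$$\rho_w({\bf p})=\frac{\eta}{r!}\sum_{\pi\in S_r}{\rm sgn}\,\pi\;T_w(\Gamma\partial_{\pi1}H,\partial_{\pi2}H,\dots,\partial_{\pi r}H).\tag{7}$$

**Lemma 1.** *If $w$ is continuous and vanishes for $x\ge\Delta^2$, then*

$$\int_\Omega\rho_w\,d^rp=N_r\,n_r\int_{\mathbb R^r}w(p^2)\,d^rp .\tag{8}$$

*Proof.* Both sides are continuous under uniform limits of $w$. So we may assume that $w$ is smooth and vanishes for $x\ge E_1^2$, with $E_1<\Delta$. By mollification we may also take $H$ smooth, with $|\lambda|>E_1$ on $\partial\Omega$. Choose $F\in C_c^\infty(\mathbb R)$ that vanishes for $x\ge E_1^2$ and obeys Eq. (5) for $x\ge0$.

On the linear space of admissible matrices $H$, put $Q=(z-H^2)^{-1}$ and $\alpha=Q\,dH$. Since $dQ=Q(H\,dH+dH\,H)Q$, we have

$$d\alpha=H\alpha^2+\alpha H\alpha .$$

For any matrix-valued $r$-form $\beta$ one has ${\rm tr}\,\Gamma\alpha\beta=-{\rm tr}\,\Gamma\beta\alpha$. For odd $r$ the sign comes from the degrees of the forms, and for even $r$ it comes from $\Gamma\alpha=-\alpha\Gamma$. Therefore

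$$d\,{\rm tr}\,\Gamma\alpha^r=r\,{\rm tr}\,\Gamma\,(d\alpha)\,\alpha^{r-1}=r\,{\rm tr}\,\Gamma\,(H\alpha^{r+1}+\alpha H\alpha^r)=0 .\tag{9}$$

Let $P_l$ be the eigenprojections of $H^2$, and set

$$\omega_F=\sum F[x_{l_1},\dots,x_{l_r}]\;{\rm tr}\,\Gamma P_{l_1}dH\cdots P_{l_r}dH .$$

For $F=e^{ikx}$ this form equals $(2\pi i)^{-1}\oint e^{ikz}\,{\rm tr}\,\Gamma\alpha^r\,dz$, so it is smooth and closed. By Duhamel's formula its derivatives in $H$ grow at most polynomially in $k$, locally uniformly in $H$. Fourier superposition shows that $\omega_F$ is smooth and closed for our $F$. By Eqs. (5)–(7), $\rho_w\,d^rp$ is the pull-back of $(\eta/r)\,\omega_F$.

The space of matrices is contractible, so $\omega_F=d\xi$. The left side of Eq. (8) is therefore $(\eta/r)\oint_{\partial\Omega}\xi$. On the open set $\mathcal U$ of matrices with all $|\lambda|>E_1$ we have $\omega_F=0$, so $\xi$ is closed there. Hence the integral depends only on the homotopy class of $H:\partial\Omega\to\mathcal U$.

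Any homotopy through invertible matrices can be moved into $\mathcal U$ by multiplying it by a large constant $\kappa$. The density (7) is additive in direct sums and vanishes on constant blocks. It remains to evaluate it on one cone $\kappa\,\vec\gamma\cdot({\bf p}-{\bf q})$. There $H^2$ is scalar, and $\rho_w=n_r\kappa^r\,w(\kappa^2|{\bf p}-{\bf q}|^2)$. The mirror cone gives the opposite sign. Integration yields Eq. (8). ∎

For $r=3$ the region $\Omega$ need not be a ball. Each component of $\mathcal U$ retracts to a Grassmannian, whose second cohomology is spanned by the first Chern class. The integral of $\xi$ over any closed surface is thus proportional to the Chern number, and one cone plus a constant block fixes the coefficient. So Lemma 1, and with it Theorem 1, holds for any smooth compact region of the Brillouin zone, with $N_3$ the total Chern number of its boundary.

### B. Trace inequality.

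Take $w(x)=(E^2-x)_+$. Put $a=E^2-H^2$, with eigenvalues $a_l$, and drop the subscript $w$. The kernel becomes

$$K=\frac1r\,f_r[a_1,\dots,a_r],\qquad f_r(y)=y_+^r .\tag{10}$$

**Lemma 2.** *For every Hermitian $a$ and arbitrary matrices $A_i$,*

$$|T(A_1,\dots,A_r)|\le\|A_1\|\cdots\|A_r\|\;{\rm tr}\,a_+ .\tag{11}$$

The left side involves states with $a_l<0$, but the right side does not. This is why the number of bands drops out.

*Proof.* Assume $\|A_i\|\le1$. It is enough to treat equal matrices $A_i=A$. Indeed, on $\mathbb C^r\otimes\mathbb C^n$ replace $a$ by $1\otimes a$ and take $A=\sum_i|i\rangle\langle i+1|\otimes A_i$, with $i$ counted modulo $r$. Then $\|A\|\le1$, $T(A,\dots,A)=r\,T(A_1,\dots,A_r)$, and ${\rm tr}\,a_+$ is also multiplied by $r$.

By a small shift of $a$ we may assume that it is invertible. If it has no positive eigenvalue, both sides of Eq. (11) vanish, so suppose that it has one.

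*Step 1: an analytic function.* For complex $|t|<1$ let

$$M=(1-tA)^{-1},\qquad L=Ma .$$

Direct multiplication gives

$$M+M^\dagger-1=M^\dagger(1-|t|^2A^\dagger A)M\ge0 .\tag{12}$$

Hence $aL+L^\dagger a=a(M+M^\dagger)a\ge a^2>0$, and $L$ has no eigenvalue on the imaginary axis. Let $\varphi(t)$ be the sum of its eigenvalues in the right half-plane. This function is analytic in the unit disc, and $\varphi(0)={\rm tr}\,a_+$.

*Step 2: its real part.* Let $V_\pm$ be the spectral subspaces of $L$ for the right and left half-planes. We use the argument of the inertia theorem [14]. For $v\ne0$ the function $\langle e^{sL}v,a\,e^{sL}v\rangle$ is strictly increasing in $s$. It tends to zero as $s\to\mp\infty$ when $v\in V_\pm$. So the form $a$ is positive on $V_+$ and negative on $V_-$. It follows that $\dim V_+$ equals the number of positive eigenvalues of $a$.

Let the columns of $W$ be a basis of $V_+$ with $W^\dagger aW=1$. Then $\varphi={\rm tr}\,W^\dagger aMaW$, and Eq. (12) gives

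$${\rm Re}\,\varphi\ge\tfrac12\,{\rm tr}\,W^\dagger a^2W .$$

Split $a=a_+\oplus(-a_-)$, and split $W$ into the corresponding blocks $W_+$ and $W_-$. The matrix $Y=a_+^{1/2}W_+$ is square and satisfies $Y^\dagger Y=1+W_-^\dagger a_-W_-\ge1$. Therefore $YY^\dagger\ge1$, and

$${\rm Re}\,\varphi(t)\ge\tfrac12\,{\rm tr}\,(a_+YY^\dagger)\ge\tfrac12\,{\rm tr}\,a_+ .\tag{13}$$

*Step 3: its Taylor coefficients.* We have

$$\det(z-L)=\det M\,\det(z-a)\,\det\!\big(1-tz(z-a)^{-1}A\big).$$

Take a contour around the positive eigenvalues of $a$. For small $t$, $\varphi=(2\pi i)^{-1}\oint z\,\partial_z\ln\det(z-L)\,dz$. We integrate the contribution of the last factor by parts and expand its logarithm:

$$\varphi(t)={\rm tr}\,a_++\sum_{k\ge1}\frac{t^k}{k}\oint\frac{dz}{2\pi i}\,z^k\,{\rm tr}\big[(z-a)^{-1}A\big]^k .\tag{14}$$

By Eq. (10), the coefficient of $t^r$ is exactly $T(A,\dots,A)$.

Carathéodory's lemma states that a function $g=\sum g_kt^k$ with ${\rm Re}\,g\ge0$ in the unit disc has $|g_k|\le2\,{\rm Re}\,g_0$ for $k\ge1$. By Eq. (13) it applies to $g=\varphi-\frac12{\rm tr}\,a_+$, for which $2g_0={\rm tr}\,a_+$. This gives Eq. (11). ∎

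*Proof of Theorem 1.* Hypothesis (A) and Lemma 2 give $|\rho_w|\le{\rm tr}\,(E^2-H^2)_+$. Integrate over $\Omega$ and use Lemma 1. ∎

## IV. Fermi points at and near the bound.

### A. Pauli algebra from the number of states.

Now let $r=3$ and $N_3\ne0$. Put $s={\rm sgn}\,N_3$ and $u_i=c_i^{-1}\partial H/\partial p_i$. The matrices $u_i({\bf p})$ form a general matrix-valued vierbein. Their departure from the Pauli algebra is measured by the positive semidefinite matrix

$$\mathcal D=\frac13\sum_i(1-u_i^2)+\frac1{36}\sum_{(ijk)}X_{ijk}^\dagger X_{ijk},\qquad X_{ijk}=u_ju_k-is\,\epsilon_{ijk}u_i .\tag{15}$$

Here $(ijk)$ runs over the six permutations of $(123)$, and there is no summation inside $X_{ijk}$.

**Theorem 2.** *For $0<E\le\Delta$,*

$$\int_\Omega\frac{d^3p}{(2\pi)^3}\,{\rm tr}\big[(E^2-H^2)_+\,\mathcal D\big]\le R(E)-|N_3|R_0(E).\tag{16}$$

Thus if $R=(1+\delta)|N_3|R_0$, the weighted mean of $\mathcal D$ over the low-energy states is at most $\delta/(1+\delta)$.

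*Proof.* Let $a_l^+=(a_l)_+$ and $b_l=(-a_l)_+$. Put $\theta_{lm}=a_l/(a_l+b_m)$ if $a_l>0$, and $\theta_{lm}=0$ otherwise. Then

$$3K(a_l,a_m,a_n)=\sum_{\rm cyclic}\big(a_l^+\theta_{lm}\theta_{ln}+b_l\,\theta_{ml}\theta_{nl}\big).\tag{17}$$

This is checked from Eq. (10) by cases.

- If no $a$ is positive, both sides vanish.
- If only $a_l$ is positive, both equal $a_l^3/[(a_l+b_m)(a_l+b_n)]$.
- If only $a_m$ and $a_n$ are positive, the left side is the divided difference of $y^3/(y+b_l)$ at $a_m,a_n$. This equals $a_m\theta_{ml}+a_n\theta_{nl}+b_l\theta_{ml}\theta_{nl}$.
- If all three are positive, both equal $a_l+a_m+a_n$.

Define vectors $\xi_l^i$, $\zeta_l^i$ and numbers $\tau_l^i$ by

$$(\xi_l^i)_m=\theta_{lm}(u_i)_{ml},\qquad(\zeta_l^i)_m=\theta_{ml}(u_i)_{ml},\qquad\tau_l^i=\sum_m\theta_{lm}|(u_i)_{ml}|^2\le1 .$$

For each permutation let $B=-is\,\epsilon_{ijk}u_j$, so that $\|B\|\le1$. The three cyclic terms of Eq. (17) contribute equally to Eq. (7). Hence

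$$s\rho_w=\frac16\sum_{(ijk)}\sum_l\Big(a_l^+\langle\xi_l^i,B\xi_l^k\rangle+b_l\langle\zeta_l^i,B\zeta_l^k\rangle\Big).\tag{18}$$

Since $b_l\theta_{ml}=a_m^+(1-\theta_{ml})$,

$$\sum_lb_l|\zeta_l^i|^2=\sum_ma_m^+\big(\tau_m^i-|\xi_m^i|^2\big).\tag{19}$$

We also have

$$2\,{\rm Re}\langle\zeta^i,B\zeta^k\rangle\le|\zeta^i|^2+|\zeta^k|^2,\qquad2\,{\rm Re}\langle\xi^i,B\xi^k\rangle\le|\xi^i|^2+|\xi^k|^2-|\xi^i-B\xi^k|^2 .$$

Insert these inequalities and Eq. (19) into Eq. (18). The terms $|\xi|^2$ cancel, leaving

$${\rm tr}\,a_+-s\,{\rm Re}\,\rho_w\ge\frac1{12}\sum_{(ijk)}\sum_la_l^+\Big[(1-\tau_l^i)+(1-\tau_l^k)+|\xi_l^i-B\xi_l^k|^2\Big].\tag{20}$$

From $(1-\theta)^2\le1-\theta$ we get

$$1-\tau_l^i\ge1-|u_i\psi_l|^2+|u_i\psi_l-\xi_l^i|^2 .$$

The matrix $X_{ijk}$ equals $u_i-Bu_k$ up to a phase. Therefore

$$\tfrac13|X_{ijk}\psi_l|^2\le|u_i\psi_l-\xi_l^i|^2+|\xi_l^i-B\xi_l^k|^2+|\xi_l^k-u_k\psi_l|^2 .$$

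So the right side of Eq. (20) is at least ${\rm tr}\,a_+\mathcal D$. Integration and Lemma 1 give Eq. (16). ∎

### B. Lorentz invariance and common vierbein.

The weight $w(x)=(E-\sqrt x)_+$ is convex. Theorem 1 therefore gives

$$\int_\Omega\frac{d^3p}{(2\pi)^3}\,{\rm tr}\,(E-|H|)_+\ge\frac{|N_3|\,E^4}{12\pi^2c_1c_2c_3}.\tag{21}$$

**Theorem 3.** *Let $\Omega\subset\mathbb R^3$, and suppose that Eq. (21) is an equality for one $E\in(0,\Delta]$. Then there are points ${\bf q}^{(1)},\dots,{\bf q}^{(|N_3|)}$, not necessarily distinct, with the following property. At every ${\bf p}$, the part of $H$ with $|\lambda|<E$ is the direct sum of those blocks*

$$s\sum_ic_i\,\sigma_i\,(p_i-q_i^{(\alpha)})\tag{22}$$

*whose eigenvalues lie in $(-E,E)$. Each block acts on a two-dimensional subspace independent of ${\bf p}$.*

*Proof. Step 1: algebra.* The measure $w''$ has positive density on $(0,E^2)$. By Eqs. (2), (4) and continuity, $R(E')=|N_3|R_0(E')$ for all $E'\le E$. So for almost every ${\bf p}$ the right side of Eq. (20) vanishes at all rational $E'<E$.

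The condition $\tau_l^i=1$ means that $(u_i)_{ml}=0$ whenever $x_l<E'^2<x_m$. Hence $u_i$ preserves each eigenspace of $H^2$ with eigenvalue below $E^2$. On these eigenspaces $\mathcal D=0$, that is,

$$u_i^2=1,\qquad u_ju_k=is\,\epsilon_{ijk}u_i .\tag{23}$$

*Step 2: local form.* Fix an interior point ${\bf p}_0$. Choose $E'<E$ larger than all those $|\lambda({\bf p}_0)|$ that are below $E$. In a small ball $U$ around ${\bf p}_0$, the projector $P$ onto $|\lambda|<E'$ is Lipschitz. Its derivatives vanish almost everywhere, because $u_i$ commutes with $P$. So $P$ is constant. Let $h$ be the restriction of $H$ to its range.

We now adapt the standard proof of Liouville's rigidity theorem [15]. By Eq. (23),

$$\partial_ih=-\frac{is}2\sum_{jk}\epsilon_{ijk}\,\partial_j(h\,\partial_kh)$$

in the sense of distributions. The right side has zero divergence, so $h$ is harmonic and hence smooth. Since ${\rm tr}\,(\partial_ih)^2$ is constant,

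$$0=\nabla^2\,{\rm tr}\,(\partial_ih)^2=2\sum_j{\rm tr}\,(\partial_j\partial_ih)^2 .$$

Thus $h$ is affine in $U$. By Eq. (23) it has, in a suitable basis, the form

$$h=s\sum_j\sigma_j\otimes(p_j-W_j)+1\otimes W_0$$

with constant Hermitian matrices $W_\mu$. By Step 1, $h^2$ commutes with all $\sigma_i\otimes1$. The coefficient of $\sigma_k$ in $h^2$ must therefore vanish:

$$i\sum_{ij}\epsilon_{ijk}W_iW_j+s\{p_k-W_k,W_0\}=0\qquad\text{in }U .$$

This gives $W_0=0$ and $[W_i,W_j]=0$. Simultaneous diagonalization of the $W_j$ splits $h$ into blocks (22).

*Step 3: continuation.* Take one block, with subspace $V$ and centre ${\bf q}$. Let $O$ be the set of interior points of $\Omega$, in the ball $|{\bf p}-{\bf q}|<E$, near which $H$ acts on $V$ by this block. The set $O$ is open and nonempty.

Let ${\bf p}_1$ be a limit point of $O$ in the ball. Then $H({\bf p}_1)$ has eigenvalues $\pm|{\bf p}_1-{\bf q}|$ on $V$. By (B), ${\bf p}_1$ is interior to $\Omega$. By Step 2, the action of $H$ on $V$ is affine near ${\bf p}_1$. It agrees with the block on an open subset, so ${\bf p}_1\in O$. Hence $O$ is the whole ball.

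It follows that the number of blocks centred at ${\bf q}$ is constant throughout this ball. Each block contributes exactly $E^4/12\pi^2$ to Eq. (21). So there are $|N_3|$ blocks in all. ∎

In the language of Ref. [1], $W_\mu$ is the non-Abelian gauge field of the degenerate Fermi point. At the minimum all fermions have the same vierbein, and this field is a constant potential with zero field strength.

## V. Consequences and limits.

### A. Thermodynamics.

Consider free quasiparticles at temperature $T$, and put $u=|\lambda|/T$. One state contributes to the thermal pressure, the entropy and the compressibility, respectively,

$$w_P=T\ln(1+e^{-u}),\qquad w_S=\ln(1+e^{-u})+\frac u{e^u+1},\qquad w_\chi=\frac1{4T\cosh^2(u/2)} .$$

As functions of $x=\lambda^2$, their derivatives are negative constants times

$$\frac1{u(e^u+1)},\qquad\frac1{\cosh^2(u/2)},\qquad\frac{\tanh(u/2)}{u\cosh^2(u/2)} .$$

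All three expressions decrease, so the three weights are convex. Use Eq. (4), discard the nonnegative part $y>\Delta^2$, and apply Eq. (2):

$$\int_\Omega\frac{d^3p}{(2\pi)^3}\,{\rm tr}\,w(H^2)\ge\frac{2|N_3|}{15\pi^2c^3}\int_0^{\Delta^2}y^{5/2}\,w''(y)\,dy,\qquad c^3\equiv c_1c_2c_3 .\tag{24}$$

With infinite upper limit, the right side is the value for a Weyl gas. Therefore

$$P\ge\frac{7\pi^2}{360}\frac{|N_3|T^4}{c^3}(1-\varepsilon),\qquad S\ge\frac{7\pi^2}{90}\frac{|N_3|T^3}{c^3}(1-\varepsilon),\qquad\chi\ge\frac{|N_3|T^2}{6c^3}(1-\varepsilon).\tag{25}$$

The correction $\varepsilon$ depends only on $\Delta/T$, and it is $O\big((\Delta/T)^5e^{-\Delta/T}\big)$. Disjoint regions add, so opposite charges separated by a gap do not cancel. For Bogoliubov quasiparticles, as in $^3$He-A, the usual factor $1/2$ removes the double counting.

### B. Scaling law near zeroes.

Let $\mathcal N(E)$ be the number of states per unit volume with $|\lambda|<E$, and let $\mathcal N_0(E)\propto E^r$ be its value for one cone. Since $\mathcal N\ge R/E^2$,

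$$\mathcal N(E)\ge\frac2{r+2}\,|N_r|\,\mathcal N_0(E),\qquad E\le\Delta .\tag{26}$$

For a manifold of zeroes of dimension $D=3-r$, apply this to parallel transverse slices that satisfy (A) and (B), and integrate. One obtains $\mathcal N(E)\ge{\rm const}\cdot E^{3-D}$. The density of states $E^{2-D}$ estimated in Ref. [1] thus becomes, in integrated form, a lower bound for the whole topological class.

### C. Why the weight cannot be a step.

If $H$ is homogeneous of degree one, then $\mathcal N\propto E^r$, and Eq. (2) removes the factor $2/(r+2)$ from Eq. (26). In general a factor below one is necessary. Take the fuzzy-sphere Hamiltonian of Ref. [16], shifted by a constant:

$$H=\vec\sigma\cdot({\bf p}-{\bf J})-\tfrac12 ,\tag{27}$$

where ${\bf J}$ are spin matrices of size $N\ge2$. Here $c_i=1$, and $N_3=N$ for a large ball $\Omega$.

The projection $m$ of ${\bf J}+\vec\sigma/2$ on ${\bf p}$ is conserved. The states with $m=\pm N/2$ have energies $\pm p-N/2$. The other states form $2\times2$ blocks with

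$$\lambda^2=(p-m)^2+N^2/4-m^2\ge N-1 .$$

For $E^2=N-1$, only the branch $\lambda=p-N/2$ enters the window $|\lambda|<E$. With the weight $(E^2-\lambda^2)_+^\nu$, the ratio to $N$ Weyl fermions is

$$\frac{\int_{-E}^E(E^2-\lambda^2)^\nu(N/2+\lambda)^2\,d\lambda}{N\int_{-E}^E(E^2-\lambda^2)^\nu\lambda^2\,d\lambda}=\frac{2\nu+3}4\,\frac N{N-1}+\frac1N .\tag{28}$$

For the step, $\nu=0$, this is $55/56$ at $N=8$ and tends to $3/4$. The Weyl bound fails for every $0\le\nu<1/2$ when $N$ is large.

### D. Interactions.

For interacting fermions the Lehmann representation reads $\mathcal G(z,{\bf p})=V^\dagger(z-\mathcal L)^{-1}V$. Here $V$ is an isometry, and the spectrum of $\mathcal L$ consists of the exact particle and hole energies. Suppose that $\mathcal L$ is invertible for almost all ${\bf p}$. Suppose also that the static Hamiltonian $H=-\mathcal G^{-1}(0,{\bf p})$ of Ref. [17] obeys (A) and (B), which excludes zeroes of $\mathcal G(0,{\bf p})$.

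Then $H^{-1}=V^\dagger\mathcal L^{-1}V$. Compression does not increase singular values, so ${\rm tr}\,w(\mathcal L^2)\ge{\rm tr}\,w(H^2)$. Eq. (3) therefore holds for the exact excitation energies as well. This is informative when the spectrum in the window consists of quasiparticle poles. We do not claim Eq. (25) for the many-body entropy.

## VI. Discussion

For a nondegenerate Fermi point, the relativistic spectrum follows from a Taylor expansion. For a degenerate point it need not hold at all. The statement that survives in general is an extremal one. Among all band structures with given charge and limiting speeds, Weyl fermions minimize every convex low-energy weight. They are the only minimizers of Eq. (21), and their common vierbein is a consequence of minimality. Whether the dynamics of a particular vacuum drives it to this minimum is a separate question.

Two constants remain undetermined for Fermi points. The best factor in Eq. (26) lies between $2/5$ and $3/4$. The least exponent $\nu$ for which the Weyl bound holds lies between $1/2$ and $1$.
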